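\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title{A Sharp Bound on Flags in Graded Lattices,\\ and the Size of the M\"obius Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_1,\ldots,S_{r-1}$ be sets of at most $N$ elements each in a graded lattice of rank $r$, with
$S_i$ consisting of elements of rank $i$. Suppose that every flag formed by these sets can be changed
in any one position to give another such flag. We show that there are at most
$r!\,N^{2-1/(r-1)}$ flags, and that the exponent is tight for every $r$. For $r\ge 4$ the extremal
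examples have a larger exponent than the full lattice of subspaces of a finite vector space.

Our main application is to the problem of how large the M\"obius function of an $n$-element lattice
can be. For graded relatively complemented lattices of any fixed rank $r$ we prove the bound
$O(n^{2-1/(r-1)})$, so the supremum of the exponents over all ranks is exactly $2$. The problem for
arbitrary lattices is not settled here. We also bound the number of flags of a $d$-polytope by
$(d+1)!\,f^{2-1/d}$, where $f$ bounds its numbers of middle-dimensional faces.
\end{abstract}

\section{Introduction}\label{Intro}

In a projective plane over an arbitrary field, two points lie on a single line. This fact alone
limits the number of incidences, by a classical counting argument.
\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}]\label{KSTthm}
Given $N$ points and $N$ lines such that no two lines share two points, the number of
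incidences is $O(N^{3/2})$.
\end{theorem}\noindent
Finite planes show that the bound is tight. Theorem~\ref{KSTthm} is a statement about maximal chains in
lattices of rank $3$, and we determine its analogue in every rank.

Let $L$ be a graded lattice of rank $r\ge 2$, such as the lattice of flats of an affine space of
dimension $r-1$ over any field. For $0<i<r$, let $S_i$ be a finite set of elements of rank $i$, and
put $S_0=\{\zero\}$ and $S_r=\{\one\}$. A \emph{flag} is a chain $x_0<x_1<\cdots<x_r$ with
$x_i\in S_i$ for each $i$. We write $\Fl(S_1,\ldots,S_{r-1})$ for the number of flags.

If the sets of even index are singletons, the other elements can be chosen independently, and sets
of size at most $N$ can have $N^{\lfloor r/2\rfloor}$ flags. The following condition excludes this
degeneracy. The sets $S_i$ form a \emph{thick family} if, for every flag and every $0<i<r$, there is a
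second flag that differs from it only in position $i$. (Two choices suffice, so the faces of a
polytope form a thick family.) Our main theorem is the following.

\begin{theorem}\label{Main}
For every thick family in a graded lattice of rank $r\ge 2$,
\begin{equation}\label{eq:main}
\Fl(S_1,\ldots,S_{r-1})\le r!\,
\Bigl(|S_{\lfloor r/2\rfloor}|\,|S_{\lceil r/2\rceil}|\Bigr)^{1-\frac1{2(r-1)}} .
\end{equation}
In particular, if $|S_i|\le N$ for all $i$, there are at most $r!\,N^{2-1/(r-1)}$ flags.
For every $r$ the latter bound is tight in the worst case, up to a factor depending on $r$,
already for flats of affine spaces over finite fields.
\end{theorem}

For example, the exponents for $r=3,4,5,6$ are $3/2$, $5/3$, $7/4$ and $9/5$. The family of all
subspaces of $\F_q^r$ gives only $2-1/\lceil r/2\rceil$, that is, $3/2$, $3/2$, $5/3$ and $5/3$.

In Section~\ref{Applications} we apply the theorem to two open problems. The first, recorded by
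Stanley~\cite[Chapter~3, Exercises]{St} and studied by Ziegler~\cite{Z}, asks for the largest possible
value of $|\mu(\zero,\one)|$ in a lattice with $n$ elements. Subspace lattices give $n^{2-\varepsilon}$,
and it is natural to expect that $2$ is the right exponent. To our knowledge, no polynomial upper
bound has been published. Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a and Tancer~\cite{GMPST} study the
closely related size of inclusion--exclusion formulas. They obtain a quasi-polynomial upper bound, and
the lower bound $n^{2-\varepsilon}$ from the same examples.

We prove the quadratic bound, with a power saving, for graded relatively complemented lattices of
each fixed rank; see Corollary~\ref{Lattices}. This class contains the geometric lattices, the Eulerian
lattices, and all graded lattices whose M\"obius function never vanishes. It falls short of the
general problem in two ways: we need the lattice to be graded and relatively complemented, and our
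constant grows factorially with the rank. For the wider class of thick graded \emph{subposets} of graded
lattices we determine the order of magnitude exactly, in every rank; see Theorem~\ref{Mobius}.

The second problem is B\'ar\'any's question whether a $d$-polytope with $N$ faces has at most $c_dN$
flags. Bondarenko and Poliakova~\cite{BP} recently proved the first bound with an exponent independent
of $d$, namely $d!\,N^4/(6\sqrt3)^d$, and they state that a modification of their argument gives the
exponent $2$. Corollary~\ref{Polytopes} gives the exponent $2-1/d$, and counts only the
middle-dimensional faces. It does not answer B\'ar\'any's question.

The work~\cite{BP} is the closest to ours. We share with it the use of successive one-element changes
of a uniformly random flag, in order to produce an atom that avoids a given coatom. Our
Lemma~\ref{Key} plays a role like that of Proposition~C there, although the proof is different. The
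exact exponent comes from combining two instances of this lemma at each rank, with suitable weights.

\section{Counting Flags in a Graded Lattice}\label{General}

In this section we prove Theorem~\ref{Main}. Fix a thick family with at least one flag, and let
$(X_0,\ldots,X_r)$ be a uniformly random flag. We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$
for mutual information. Flags are exactly the paths through a layered graph, so $X_0,\ldots,X_r$ is a
Markov chain. For $s\le t$ put
$$
M(s,t)=I(X_s;X_t).
$$
Thus $M(0,t)=M(s,r)=0$ and $M(s,s)=H(X_s)$. By the Markov property, for $s<t$,
\begin{align}
I(X_{s+1};X_t\mid X_s)&=M(s+1,t)-M(s,t),\label{eq:up}\\
I(X_s;X_{t-1}\mid X_t)&=M(s,t-1)-M(s,t).\label{eq:down}
\end{align}
For $t-s\ge2$, the Markov property and the chain rule also give
\begin{equation}\label{eq:super}
\begin{split}
M(s+1,t-1)-M(s,t-1)&-M(s+1,t)+M(s,t)\\
&=I(X_{s+1};X_{t-1}\mid X_s,X_t)\ge0 .
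\end{split}
\end{equation}

For $0<i<r$, group the flags that agree outside position $i$. Each group has at least two members,
so we can permute it cyclically without fixed points. This defines a permutation $\tau_i$ of the set of
flags that changes the element in position $i$ and no other element.

\begin{lemma}\label{Coupling}
Let $0\le s<t\le r$ with $\rho:=t-s\ge2$. There are random variables $U,V,C,W$ such that

\noindent(i) $(U,V,W)$ is distributed as $(X_s,X_{s+1},X_t)$, and $(U,C,W)$ is distributed as
$(X_s,X_{t-1},X_t)$;

\noindent(ii) $V\vee C=W$ and $V\wedge C=U$;

\noindent(iii) $I(V;C\mid U,W)\le\log\rho$.
\end{lemma}
\begin{proof}
Let $\Phi=(x_0,\ldots,x_r)$ be a flag. For $s<j\le t$, let $c_j(\Phi)$ be the element in position $t-1$
of the flag $\tau_{t-1}\cdots\tau_{j+1}\tau_j\Phi$. (For $j=t$ no permutation is applied.) We claim that
\begin{equation}\label{eq:c}
x_{j-1}\le c_j(\Phi)<x_t,\qquad x_j\not\le c_j(\Phi).
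\end{equation}
The first part holds because positions $j-1$ and $t$ are never changed. The second is clear for $j=t$.
For $j<t$, let $y_k$ be the element placed in position $k$ by $\tau_k$, for $j\le k\le t-1$. Then
$y_j\ne x_j$, so $x_j\not\le y_j$. Suppose that $x_j\not\le y_k$ and $k<t-1$. Since $x_{k+1}$ covers $y_k$
and lies above $x_j$, we have $x_j\vee y_k=x_{k+1}$. The element $y_{k+1}$ lies above $y_k$, has the same
rank as $x_{k+1}$, and differs from it. Hence $x_j\not\le y_{k+1}$, and (\ref{eq:c}) follows by induction.

Dually, for $s<j\le t$, let $v_j(\Phi)$ be the element in position $s+1$ of
$\tau_{s+1}\cdots\tau_{j-2}\tau_{j-1}\Phi$. Then
\begin{equation}\label{eq:v}
x_s<v_j(\Phi)\le x_j,\qquad v_j(\Phi)\not\le x_{j-1}.
\end{equation}
By (\ref{eq:v}), joining any $k$ of the elements $v_j(\Phi)$ to $x_s$, in increasing order of $j$, raises the
rank at each step. So their join has rank at least $s+k$. Likewise, by (\ref{eq:c}), the meet of any $l$ of
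the elements $c_j(\Phi)$ has rank at most $t-l$.

Now let $\Phi$ and $\Phi'$ be two flags that agree in positions $s$ and $t$. If $k$ of the elements
$v_j(\Phi')$ all lie below $l$ of the elements $c_j(\Phi)$, then $s+k\le t-l$, that is, $k+l\le\rho$. By
Hall's marriage theorem, there is a permutation $\pi=\pi_{\Phi,\Phi'}$ of $\{s+1,\ldots,t\}$ with
$$
v_{\pi(j)}(\Phi')\not\le c_j(\Phi)\qquad\text{for all } j.
$$

Draw $(U,W)$ with the distribution of $(X_s,X_t)$. Given $(U,W)$, draw $\Phi$ and $\Phi'$ independently and
uniformly among the flags through $U$ and $W$. Draw $J$ uniformly from $\{s+1,\ldots,t\}$, independently of
everything else, and put
$$
C=c_J(\Phi),\qquad V=v_{\pi(J)}(\Phi').
$$
The maps $\tau_k$ with $s<k<t$ permute the flags through $U$ and $W$. So, given $(U,W)$, each $c_j(\Phi)$ has
the conditional distribution $\alpha$ of $X_{t-1}$, and each $v_j(\Phi')$ has the conditional distribution
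$\beta$ of $X_{s+1}$. Each of $J$ and $\pi(J)$ is uniform and independent of $(\Phi,\Phi')$, which gives (i).
Since $V\not\le C$, $W$ covers $C$, and $V$ covers $U$, we get (ii). Finally,
$$
\Pr[C=c,\,V=v\mid U,W]\le\frac1\rho\sum_{j,k}\Pr[c_j(\Phi)=c,\ v_k(\Phi')=v\mid U,W]
=\rho\,\alpha(c)\beta(v),
$$
which gives (iii).
\end{proof}

The next lemma says that an element cannot have many upper covers unless each of them is sparse. This
holds with sparseness measured above any earlier element of the flag.

\begin{lemma}\label{Key}
For $0\le s<t\le r$ with $t-s\ge2$,
\begin{align}
H(X_t\mid X_{t-1})&\le M(s+1,t)-M(s,t)+\log(t-s),\label{eq:keyup}\\
H(X_s\mid X_{s+1})&\le M(s,t-1)-M(s,t)+\log(t-s).\label{eq:keydown}
\end{align}
\end{lemma}
\begin{proof}
Take $U,V,C,W$ from Lemma~\ref{Coupling}. The pair $(V,C)$ determines $W$, so
\begin{align*}
H(C\mid U)+H(V\mid U)&\ge H(C,V\mid U)=H(W\mid U)+H(C,V\mid U,W)\\
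&\ge H(W\mid U)+H(C\mid U,W)+H(V\mid U,W)-\log(t-s).
\end{align*}
We have $H(W\mid U)+H(C\mid U,W)-H(C\mid U)=H(W\mid U,C)$, and therefore
$$
H(W\mid U,C)\le I(V;W\mid U)+\log(t-s).
$$
By (i) and the Markov property, the left-hand side is $H(X_t\mid X_{t-1})$. Now (\ref{eq:keyup}) follows from
(i) and (\ref{eq:up}). For (\ref{eq:keydown}), condition on $W$ instead of $U$, use the fact that $(V,C)$
determines $U$, and apply (\ref{eq:down}).
\end{proof}

We first carry out the argument in rank $4$, where the reason for the weights is easy to see.

\begin{theorem}\label{Four}
Every thick family in a graded lattice of rank $4$ has at most $9|S_2|^{5/3}$ flags.
\end{theorem}
\begin{proof}
Put $e=H(X_1\mid X_2)+H(X_3\mid X_2)$, so that the logarithm of the number of flags is $H(X_2)+e$.
Apply (\ref{eq:keydown}) with $(s,t)=(1,4)$ and (\ref{eq:keyup}) with $(s,t)=(0,3)$. This gives
$$
e\le 2M(1,3)+2\log3 .
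$$
Next apply both inequalities with $(s,t)=(1,3)$, followed by (\ref{eq:super}). This gives
$$
e\le M(1,2)+M(2,3)-2M(1,3)+2\log 2\le H(X_2)-M(1,3)+2\log2 .
$$
Averaging the two bounds with weights $1/3$ and $2/3$ eliminates $M(1,3)$, and leaves
$e\le\frac23H(X_2)+2\log3$. It remains to use $H(X_2)\le\log|S_2|$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Main}]
The case $r=2$ is trivial, so let $r\ge3$ and $m=\lfloor r/2\rfloor$. Define
\begin{align*}
A_s&=M(s,r-s) && (0\le s\le m),\\
B_s&=M(s,r-s-1)+M(s+1,r-s) && (0\le s<r/2),\\
e_s&=H(X_s\mid X_{s+1})+H(X_{r-s}\mid X_{r-s-1}) && (1\le s<r/2).
\end{align*}
For $0\le s\le m-1$, put
$$
\Delta_s=A_{s+1}-A_s,\qquad D_s=A_s+A_{s+1}-B_s .
$$
By (\ref{eq:super}) we have $D_s\ge0$. Since $A_0=B_0=0$, we also have $D_0=\Delta_0$.

Lemma~\ref{Key} yields two bounds on $e_s$. Both of its inequalities, applied to the pair $(s,r-s)$, give
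\begin{equation}\label{eq:first}
e_s\le B_s-2A_s+2\log(r-2s)=\Delta_s-D_s+2\log(r-2s)
\end{equation}
for $1\le s\le m-1$. Inequality (\ref{eq:keydown}) for the pair $(s,r-s+1)$, together with (\ref{eq:keyup})
for the pair $(s-1,r-s)$, gives
\begin{equation}\label{eq:second}
e_s\le 2A_s-B_{s-1}+2\log(r-2s+1)=\Delta_{s-1}+D_{s-1}+2\log(r-2s+1)
\end{equation}
for $1\le s<r/2$.

Put
$$
\delta_s=\frac{r-2s}{2(r-1)}\quad(1\le s\le m),\qquad \kappa=1-\frac1{r-1}.
$$
Then $0\le\delta_s\le1/2$, $2\delta_1=\kappa$, and $1-\delta_s+\delta_{s+1}=\kappa$. Form the sum of
(\ref{eq:first}) with weight $1-\delta_s$, for $1\le s\le m-1$, and of (\ref{eq:second}) with weight $\delta_s$,
for $1\le s\le m$. When $r$ is even we have $\delta_m=0$, and the term $s=m$ is omitted.

On the right-hand side, $\Delta_0$ and $D_0$ contribute $2\delta_1\Delta_0=\kappa\Delta_0$. For $1\le s\le m-1$,
the coefficient of $\Delta_s$ is $1-\delta_s+\delta_{s+1}=\kappa$, and the coefficient of $D_s$ is
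$\delta_s+\delta_{s+1}-1\le0$. The logarithmic terms total at most
$$
2\sum_{s=1}^m\log(r-2s+1)=\log\bigl((r-1)!!\bigr)^2\le\log r! .
$$
Since $\Delta_0+\cdots+\Delta_{m-1}=A_m$, we obtain
\begin{equation}\label{eq:total}
\sum_{s=1}^{m-1}e_s+\delta_me_m\le\kappa A_m+\log r! .
\end{equation}

Suppose that $r=2m$. Then $A_m=H(X_m)$. Expanding the entropy of the flag outwards from $X_m$ gives
$$
\log\Fl=H(X_m)+\sum_{s=1}^{m-1}e_s\le(1+\kappa)H(X_m)+\log r! ,
$$
and (\ref{eq:main}) follows from $H(X_m)\le\log|S_m|$.

Suppose that $r=2m+1$. Then $B_m=H(X_m)+H(X_{m+1})$, $H(X_m,X_{m+1})=B_m-A_m$, and $e_m=B_m-2A_m$.
Moreover $2\delta_m=1-\kappa$. Hence, by (\ref{eq:total}),
\begin{align*}
\log\Fl&=B_m-A_m+\sum_{s=1}^{m-1}e_s\\
&\le B_m-A_m+\kappa A_m-\delta_m(B_m-2A_m)+\log r!\\
&=(1-\delta_m)B_m+\log r! .
\end{align*}
Here $\delta_m=\frac1{2(r-1)}$ and $B_m\le\log(|S_m||S_{m+1}|)$, so (\ref{eq:main}) holds in this case too.
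\end{proof}

\paragraph{Lower bounds.}
Tightness is trivial for $r=2$. Let $r\ge3$, let $q\ge r-1$ be a prime, and let $L$ be the lattice of
affine flats of $\F_q^{r-1}$, including the empty flat. It is graded of rank $r$. Consider the $q$ vectors
$$
w_a=(1,a,\ldots,a^{r-2}),\qquad a\in\F_q ,
$$
any $r-1$ of which are linearly independent. For $T\subset\F_q$ with $|T|\le r-2$, call a translate of the
span of $\{w_a: a\in T\}$ a \emph{$T$-flat}. Let $S_i$ be the set of all $T$-flats with $|T|=i-1$.
(Lines with such directions also underlie the graphs of Wenger~\cite{W}.)

By independence, a $T$-flat can lie in a $T'$-flat only if $T\subset T'$. Hence
$$
|S_i|=\binom q{i-1}q^{r-i}\le q^{r-1}.
$$
A flag is specified by a point and a sequence of $r-2$ distinct elements of $\F_q$, so
$$
\Fl(S_1,\ldots,S_{r-1})=q^{r-1}\cdot q(q-1)\cdots(q-r+3)=\Theta(q^{2r-3}).
$$
When the other elements of a flag are fixed, there are $q$ choices in position $1$, two choices in each
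position $1<i<r-1$, and $q-r+3\ge2$ choices in position $r-1$. So the family is thick.

Given a large $N$, choose a prime $q$ between $\frac12N^{1/(r-1)}$ and $N^{1/(r-1)}$. Then every $S_i$ has at
most $N$ elements, and there are $\Omega(N^{(2r-3)/(r-1)})$ flags, with constants depending only on $r$.
This completes the proof of Theorem~\ref{Main}.

\paragraph{Remark.}
Deleting the lowest and the highest ranks of a graded lattice, and adjoining a new least and a new greatest
element, produces another graded lattice. So the theorem also applies to chains that occupy any run of
consecutive ranks, provided that they form a thick family in this sense.

\section{Applications}\label{Applications}

\subsection{The M\"obius function}

Let $L$ be a graded lattice of rank $r$. A finite subposet $P\subset L$ is a \emph{thick graded subposet} if it
contains $\zero$ and $\one$, every maximal chain of $P$ has length $r$, and no interval of $P$ has exactly three
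elements. We write $\mu(P)$ for its M\"obius number. We write $b(P)$ for the sum of the reduced Betti numbers,
over any field, of the order complex of $P\setminus\{\zero,\one\}$. By Philip Hall's theorem
(see~\cite[Chapter~3]{St}), $\mu(P)$ is the reduced Euler characteristic of this complex.

\begin{theorem}\label{Mobius}
Let $P$ be a thick graded subposet, with at most $n$ elements, of a graded lattice of rank $r\ge2$. Then
$$
|\mu(P)|\le b(P)\le 2^{r-1}r!\,n^{2-1/(r-1)} .
$$
For each fixed $r$, the maxima of $|\mu(P)|$ and of $b(P)$ are both $\Theta(n^{2-1/(r-1)})$.
\end{theorem}
\begin{proof}
The rank levels of $P$ form a thick family, whose flags are the maximal chains of $P$. Every face of the order
complex lies in a maximal face, and a maximal face has $2^{r-1}$ subsets. Since $b(P)$ is at most the number of
faces, including the empty one, the upper bound follows from Theorem~\ref{Main}.

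For $r=2$ the lower bound is trivial. For $r\ge3$, let $P$ consist of the empty flat, the whole space, and the
$T$-flats of Section~\ref{General}. This is a thick graded subposet with $O(q^{r-1})$ elements.

Let $x$ be a $T$-flat with $|T|=k$. For each $j$, it contains $\binom kjq^{k-j}$ flats $y\in P$ of dimension $j$.
Each interval $[y,x]$ of $P$ is then a Boolean lattice of rank $k-j$. Therefore
$$
\mu(\zero,x)=-\sum_{\zero<y\le x}\mu(y,x)=-\sum_{j=0}^k\binom kj(-q)^{k-j}=-(1-q)^k .
$$
Summing over $x$ gives
$$
\mu(P)=-1+\sum_{k=0}^{r-2}\binom qk q^{r-1-k}(1-q)^k .
$$
The $k$-th term has order $q^{r-1+k}$, so the last term dominates and $|\mu(P)|=\Theta(q^{2r-3})$. Choosing a
prime $q=\Theta(n^{1/(r-1)})$ with $|P|\le n$ completes the proof.
\end{proof}

A relatively complemented lattice has no three-element interval. Neither does a lattice whose M\"obius function
never vanishes, since such an interval has M\"obius number $0$. Taking $P=L$ gives the following.

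\begin{corollary}\label{Lattices}
Let $L$ be a graded relatively complemented lattice of rank $r\ge 2$ with $n$ elements. Then
$$
|\mu(L)|\le b(L)\le2^{r-1}r!\,n^{2-1/(r-1)} .
$$
In particular, $|\mu(L)|\le n^2$ whenever $n\ge(2^{r-1}r!)^{r-1}$.
\end{corollary}

\paragraph{Lower bounds.}
The lattice of subspaces of $\F_q^r$ is graded and relatively complemented. It has
$n=\Theta(q^{\lfloor r^2/4\rfloor})$ elements, and $|\mu|=q^{r(r-1)/2}=\Theta(n^{2-1/\lceil r/2\rceil})$. So the best
exponent $\varepsilon(r)$ in Corollary~\ref{Lattices} satisfies
\begin{equation}\label{eq:gap}
2-\frac1{\lceil r/2\rceil}\le\varepsilon(r)\le2-\frac1{r-1}.
\end{equation}
Thus $\varepsilon(r)=2-\Theta(1/r)$, and $\sup_r\varepsilon(r)=2$.

\subsection{Flags and faces of polytopes}

The face lattice of a $d$-polytope is graded of rank $d+1$, and each of its intervals of length two has exactly
two middle elements. Theorem~\ref{Main} therefore applies to the family of all faces.

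\begin{corollary}\label{Polytopes}
A convex $d$-polytope with $f_k$ faces of dimension $k$ has at most
$$
(d+1)!\,\bigl(f_{\lfloor(d-1)/2\rfloor}\,f_{\lceil(d-1)/2\rceil}\bigr)^{1-\frac1{2d}}
$$
complete flags.
\end{corollary}

Convexity plays no role here. The same bound holds for every Eulerian lattice of rank $d+1$, with $f_k$ the
number of elements of rank $k+1$.

\section{Discussion}\label{Discussion}

\subsection{Subposets and whole lattices}

For $r\ge4$ the extremal poset of Theorem~\ref{Mobius} is not a lattice. For example, when $r=4$, two of its
planes with disjoint sets of directions meet in a line that does not belong to the poset. The poset is small
precisely because it omits such intersections.

This locates the gap in (\ref{eq:gap}). Our proof takes meets and joins in $L$, but it counts only the elements
that lie on flags of the family. By Theorem~\ref{Mobius}, no argument of this kind can give a smaller exponent.
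A better bound for whole lattices would have to count the further meets and joins that the family generates.

\subsection{Conclusion and Future Research}

We have found the exact exponent for the number of flags of a thick family in a graded lattice of any rank, and
the exact exponent for the M\"obius number of a thick graded subposet. It follows that the quadratic bound holds
for all sufficiently large graded relatively complemented lattices of each rank.

Three questions remain. The first is whether the lower bound in (\ref{eq:gap}) is the truth, so that subspace
lattices are extremal among whole lattices. The second is whether the factor $r!$ can be removed from
Corollary~\ref{Lattices}. It cannot be replaced by an exponential factor in Theorem~\ref{Main}, because the Boolean
lattice has $r!$ flags and only $2^r$ elements. The third is the original problem for arbitrary lattices. There
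the chains that carry homology need not be saturated, and they need not form a Markov family. Both properties
were used in Lemma~\ref{Key}.

\end{document}
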